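\documentclass[12pt,leqno]{amsart}

\usepackage[OT2,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\ent}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

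\begin{document}

\title[Tate-Shafarevich groups of multinorm-one tori]{Invariant factors of the Tate-Shafarevich groups of multinorm-one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an \'etale algebra over a global field $k$, and let $T$ be the torus $N_{L/k}(t)=1$. When all factors of $L$ are cyclic, T.-Y.~Lee decomposed $\sha^2(k,\hat T)$ and $\sha^2_\omega(k,\hat T)$ into explicit cyclic groups. We obtain such a decomposition as soon as the Galois closure of a single factor has cyclic Sylow subgroups, the other factors being arbitrary, and we show that this condition on the Galois group cannot be weakened. We also compute both groups for all products of abelian extensions, and find the largest group that occurs for factors of given exponent and rank. For products of cyclic extensions we determine exactly which inclusions $\sha^2(k,\hat T)\subseteq\sha^2_\omega(k,\hat T)$ occur.
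\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global field, and let $K_0,\dots,K_m$ be finite extensions of $k$ inside a fixed separable closure. The \'etale algebra $L=K_0\times\dots\times K_m$ gives rise to the multinorm equations
\begin{equation}\label{norm}
N_{L/k}(t)=c,\qquad c\in k^\times .
\end{equation}
For $c=1$ we get a torus $T_{L/k}$, with character group $\hat T_{L/k}$, and the other equations define torsors under it.

Inside $H^2(k,\hat T_{L/k})$ we consider the group $\sha^2(k,\hat T_{L/k})$ of classes that vanish at every place, and the group $\sha^2_\omega(k,\hat T_{L/k})$ of classes that vanish at all but finitely many places. The first is dual to the group of those $c$ for which \eqref{norm} is everywhere locally solvable, taken modulo global norms. The quotient of the second by the first is dual to the defect of weak approximation of $T_{L/k}$ (see \cite{San} \S 8).

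For a single Galois extension these groups are given by a theorem of Tate \cite{Ta}. Vanishing and comparison theorems for several factors were proved in \cite{PoR} and \cite{DW}. Pollio \cite{Po} reduced the case of two abelian factors to their intersection. Macedo \cite{M} extended this to more factors under an additional hypothesis, and gave an algorithm for general $L$ based on representation groups. If one factor is cyclic, Bayer-Fluckiger, Lee and Parimala \cite{BLP} described $\sha^2$ as a subquotient of a product of cyclic groups, and Bayer-Fluckiger and Lee \cite{BL} presented both groups by pairwise congruences. An explicit decomposition into cyclic summands was found by Lee (\cite{Lee} Theorem 6.5) under the assumptions that \emph{every} $K_i$ is cyclic and that $\bigcap K_i=k$. Liang, Oki and Yu \cite{LOY} removed the second assumption, and \cite{HHLY} contains computations based on Lee's formula.

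In this paper we remove the first assumption. Let $p$ be a prime, and suppose only that one of the $K_i$ lies in a Galois extension of $k$ whose group $\Gamma$ has cyclic Sylow $p$-subgroups. This holds if some factor is cyclic, and also if some factor has degree $p$, Galois or not. We attach to each factor $K_j$ an integer $f_j$, its \emph{linking degree}, and prove that the $p$-primary part of $\sha^2(k,\hat T_{L/k})$ is
\[
\bigoplus_{j=j_0}^{m}\ent/p^{f_j}\ent ,
\]
where $j_0=1$ if $\Gamma$ has a quotient of order $p$, and $j_0=0$ otherwise (Theorem \ref{main}). The same holds for $\sha^2_\omega(k,\hat T_{L/k})$, with its own linking degrees. The condition on $\Gamma$ is the exact one: for every other finite group $\Gamma$, a decomposition with one cyclic summand per factor can fail to exist (Proposition \ref{optimal}).

Next let the $K_i$ be arbitrary abelian extensions. Then each of the two groups is the direct sum of the corresponding group for $\bigcap K_i$ and of a group which measures the failure of the Chinese remainder theorem for the character groups of the $K_i$ (Theorem \ref{abelian}). Here the degrees of the composite fields no longer determine the answer (Example \ref{degrees}), but there is an optimal bound. If all the groups $\Gal(K_i/k)$ are quotients of $(\ent/p^n\ent)^r$ and $Q=p^r$, then, whatever the number of factors, $\sha^2_\omega(k,\hat T_{L/k})$ embeds in
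\begin{equation}\label{U}
\cU_{n,r}=(\ent/p^n\ent)^{r(Q-1)}\oplus\bigoplus_{l=1}^{n-1}(\ent/p^{n-l}\ent)^{r(Q^2-1)Q^{l-1}} .
\end{equation}
Over every global field there is such an $L$ with $\sha^2(k,\hat T_{L/k})\simeq\cU_{n,r}$ (Theorem \ref{bound}).

Finally we return to products of cyclic extensions and prove a converse to Lee's theorem. For every $k$ and every bound $p^n$ on the degrees, we describe all the inclusions $\sha^2\subseteq\sha^2_\omega$ that occur (Theorem \ref{classification}). If the degrees are not bounded, the answer is a simple condition on antichains (Corollary \ref{antichain}). In particular, the obstructions to the Hasse principle and to weak approximation can be any two finite abelian groups.

Section 2 fixes the notation. In Section 3 we express the Tate-Shafarevich groups through families of characters, and Section 4 collects what is needed on abelian extensions. The linking degree is introduced in Section 5, and the formulas are proved in Section 6. Section 7 determines the groups that occur, and Section 8 contains examples.

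\section{Notation and definitions}

Throughout, $p$ is a prime and $\cI=\{0,\dots,m\}$. For a finite group $H$ we set $H^\vee=\Hom(H,\rat/\ent)$. For a finite abelian group $B$, we write $B[n]$ for its $n$-torsion, $B\{p\}$ for its $p$-primary part and $\rk B$ for its minimal number of generators. The annihilator in $B^\vee$ of a subgroup $B'$ is $B'^\perp$.

Choose a finite Galois extension $\cK/k$ containing all the $K_i$. Set
\[
G=\Gal(\cK/k),\qquad H_i=\Gal(\cK/K_i),\qquad X=\coprod_{i\in\cI}G/H_i ,
\]
and let $G_x$ be the stabilizer of $x\in X$.

The letter $S$ denotes either a finite set of places of $k$ or the symbol $\omega$. In the first case, $\sha_S(L)$ is the group of classes in $H^2(k,\hat T_{L/k})$ that vanish at all $v\notin S$, and $\cD_S$ is the set of all subgroups of the decomposition groups of the places of $\cK$ not above $S$. In the second case, $\sha_\omega(L)=\sha^2_\omega(k,\hat T_{L/k})$ and $\cD_\omega$ is the set of cyclic subgroups of $G$. Thus $\sha_\emptyset(L)=\sha^2(k,\hat T_{L/k})$. By Chebotarev's density theorem $\cD_\omega\subseteq\cD_S$, with equality if $S$ contains the places ramified in $\cK$.

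\section{Preliminaries on algebraic tori}

We start with a standard fact.

\begin{lemma}\label{inflation}
Inflation identifies $\sha_S(L)$ with the kernel of
\[
H^2(G,\hat T_{L/k})\to\prod_{D\in\cD_S}H^2(D,\hat T_{L/k}).
\]
\end{lemma}

\begin{proof}
Over $\cK$ and its completions, $\hat T_{L/k}$ is a trivial module $\ent^d$, so its $H^1$ vanishes. Hence the inflation-restriction sequence in degree 2 is exact, globally and locally. Moreover $H^2(\cK,\ent^d)=H^1(\cK,\rat/\ent)^d$, so an element of $\sha_\omega(L)$ restricts to zero over $\cK$ by Chebotarev's theorem.
\end{proof}

\begin{defn}
A family $\psi=(\psi_x)_{x\in X}$ of characters $\psi_x\in G_x^\vee$ is \emph{equivariant} if $\psi_{gx}(ghg^{-1})=\psi_x(h)$ for all $g\in G$ and $h\in G_x$. It \emph{extends} to a subgroup $D$ of $G$ if some $\chi\in D^\vee$ agrees with $\psi_x$ on $D\cap G_x$ for every $x$. Let $\Psi_S$ be the group of equivariant families that extend to all $D\in\cD_S$, and let $C_S$ be the cokernel of the restriction map $G^\vee\to\Psi_S$.
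\end{defn}

Since $\cD_S$ contains the cyclic subgroups, every $\psi\in\Psi_S$ satisfies
\begin{equation}\label{agree}
\psi_x=\psi_{x'}\quad\text{on } G_x\cap G_{x'} .
\end{equation}
The group $C_\emptyset$ is a dual form of the first obstruction of Drakokhrust and Platonov \cite{DP}, which was adapted to several factors in \cite{M}. Compare also \cite{LOY} Theorem 1.1.

Let $\partial$ be the connecting map of the exact sequence
\begin{equation}\label{seq}
0\to\ent\to\ent^X\to\hat T_{L/k}\to 0 .
\end{equation}

\begin{prop}\label{families}
We have the following.
\begin{enumerate}
\item There is an exact sequence $0\to C_S\to\sha_S(L)\xrightarrow{\partial}H^3(G,\ent)$.
\item An equivariant family of $p$-power order lies in $\Psi_S$ if it extends to every $p$-group in $\cD_S$.
\item If $E\subseteq\cK$ is Galois over $k$ and contains some $K_i$, then every element of $\partial(\sha_S(L))$ is inflated from $H^3(\Gal(E/k),\ent)$.
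\end{enumerate}
\end{prop}

\begin{proof}
For each subgroup $D$ of $G$, \eqref{seq} gives an exact sequence
\[
D^\vee=H^2(D,\ent)\to H^2(D,\ent^X)\to H^2(D,\hat T_{L/k})\to H^3(D,\ent).
\]
Restrict a class in $H^2(D,\ent^X)$ to $D\cap G_x$ and project to the coordinate $x$. By Shapiro's lemma, this identifies $H^2(D,\ent^X)$ with the group of $D$-equivariant families of characters of the $D\cap G_x$, compatibly with restriction. So an equivariant family extends to $D$ if and only if its image in $H^2(D,\hat T_{L/k})$ is zero. This proves (1). It also proves (2), because restriction to a Sylow $p$-subgroup is injective on $p$-primary classes.

For (3), pull back functions along the $G$-map $\Gal(E/k)\to G/H_i\subseteq X$. This is the identity on constants, so it induces a map $\sha_S(L)\to\sha_S(E)$ which commutes with $\partial$. By Lemma \ref{inflation} for the splitting field $E$, every class in $\sha_S(E)$ is inflated from $\Gal(E/k)$.
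\end{proof}

\section{Preliminaries on abelian extensions}

Whenever all the $K_i$ are abelian over $k$, we take $\cK$ abelian and set
\[
A=G^\vee,\qquad A_i=H_i^\perp=\Gal(K_i/k)^\vee .
\]
An equivariant family is then an element $(\chi_i)$ of $\prod_i H_i^\vee=\prod_i A/A_i$.

\begin{lemma}\label{CRT}
The family $(\chi_i)$ extends to $D$ if and only if the congruences
\begin{equation}\label{cong}
\chi\equiv\chi_i \pmod{A_i+D^\perp},\qquad i\in\cI,
\end{equation}
have a common solution $\chi\in A$. It lies in $\Psi_\omega$ if and only if
\begin{equation}\label{pair}
\chi_i\equiv\chi_j\pmod{A_i+A_j}\qquad\text{for all } i,j\in\cI .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $(D\cap H_i)^\perp=A_i+D^\perp$. Condition \eqref{pair} is \eqref{agree}, so it is necessary. If $D$ is cyclic, so is $A/D^\perp$, and in a cyclic group pairwise compatible congruences have a common solution.
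\end{proof}

The next lemma lets us turn group-theoretic data into field extensions. It is proved by the classical method of Scholz, in which the ramified places are chosen one at a time.

\begin{lemma}\label{realize}
Let $G$ be a finite abelian $p$-group and let $D_1,\dots,D_s$ be subgroups of rank at most $2$, where $s\geq0$. Every global field $k$ has a Galois extension with group $G$ for which $\cD_\emptyset$ consists exactly of the cyclic subgroups of $G$ and the subgroups of the $D_j$.
\end{lemma}

\begin{proof}
After adding cyclic groups to the list, we may assume that the $D_j$ generate $G$. Let $q$ be the exponent of $G$. We construct extensions $E_1,\dots,E_s$ of $k$ with group $(\ent/q\ent)^2$, such that $E_j$ has a ramified place with full decomposition group, and every place ramified in $E_j$ splits completely in $E_{j'}$ for $j'\neq j$. The Galois group of their composite then contains each $\Gal(E_j/k)$ as a decomposition group, so it is the product of these groups. Each of its decomposition groups is cyclic or lies in one factor. The homomorphism to $G$ that maps the $j$-th factor onto $D_j$ gives the required extension.

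Suppose that $E=E_1\cdots E_{j-1}$ has been constructed. Choose a finite nonempty set $\Sigma$ of places, containing the archimedean places and those ramified in $E$, such that the ring $\cO_\Sigma$ of $\Sigma$-integers is principal. Let $w\notin\Sigma$, and let $U_w$ be the unit group of $k_w$. By class field theory, the finite continuous quotients of $U_w$ in which $\cO_\Sigma^\times$ has trivial image correspond to abelian extensions that are split at $\Sigma$, totally ramified at $w$ and unramified elsewhere. In such a quotient, the Frobenius element of any other prime $\pi\cO_\Sigma$ is the class of $\pi^{\pm1}$.

If $k$ has characteristic $p$, take $w$ split in $E$. The group $U_w$ has $(\ent/q\ent)^d$ as a quotient for every $d$, and $\cO_\Sigma^\times$ is finitely generated. So there is a quotient $(\ent/q\ent)^2$ in which $\cO_\Sigma^\times$ has trivial image, and it defines $E_j$.

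Otherwise let $M=E(\mu_q,(\cO_\Sigma^\times)^{1/q})$. Take $w=\pi\cO_\Sigma$ prime to $p$ and split in $M$. As $w$ is unramified in $M$, the extension $M(\pi^{1/q})/M$ is cyclic of degree $q$. Choose $w'\notin\Sigma\cup\{w\}$, prime to $p$, whose Frobenius element in $\Gal(M(\pi^{1/q})/k)$ generates $\Gal(M(\pi^{1/q})/M)$. The groups $U_w/U_w^q$ and $U_{w'}/U_{w'}^q$ are cyclic of order $q$, the image of $\cO_\Sigma^\times$ is trivial in both, and $\pi$ generates the second. They define two cyclic extensions of degree $q$. The place $w$ is totally ramified in the first and inert in the second. We take for $E_j$ their composite.
\end{proof}

\section{The linking degree}\label{sec:link}

In this section $E/k$ is a finite Galois extension which contains at least one of the $K_i$, and \emph{the Sylow $p$-subgroups of $\Gamma=\Gal(E/k)$ are cyclic}. Nothing is assumed about the other factors. We take $\cK\supseteq E$, write $N$ for the kernel of $G\to\Gamma$, and denote images in $\Gamma$ by a bar.

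\subsection{Linked pairs}

Let $Y$ be the set of pairs $y=(x,\gamma)$, where $x\in X$ and $\gamma\in\ol{G_x}$ has $p$-power order. For $n\in\ent$ put $y^n=(x,\gamma^n)$.

\begin{defn}\label{linked}
Let $\sim$ be the smallest equivalence relation on $Y$ such that
\begin{itemize}
\item[(a)] $(x,\gamma)\sim(gx,\bar g\gamma\bar g^{-1})$ for all $g\in G$;
\item[(b)] $(x,\gamma)\sim(x',\gamma)$ if $\gamma\in\ol{D\cap G_x}\,\cap\,\ol{D\cap G_{x'}}$ for some $D\in\cD_S$.
\end{itemize}
If $y\sim y'$, we say that $y$ and $y'$ are \emph{linked}.
\end{defn}

If $y\sim y'$, then $y^n\sim y'^n$ for all $n$, and the second components of $y$ and $y'$ are conjugate in $\Gamma$.

Let $p^{e_i}$ be the largest power of $p$ dividing $|\ol{H_i}|=[EK_i:K_i]$. We number the factors so that
\[
e_0\geq e_1\geq\dots\geq e_m .
\]
Choose $\gamma_i\in\ol{H_i}$ of order $p^{e_i}$, and set $y_i=(H_i,\gamma_i)\in Y$. By (a) and Sylow's theorem, every element of $Y$ is linked to a power of some $y_i$.

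\begin{defn}\label{degree}
The \emph{linking degree} $f_j=f_j(S)$ of $K_j$ is the least integer $f\geq0$ for which one of the following holds:
\begin{enumerate}
\item $y_j^{p^f}$ is linked to a power of $y_i$ for some $i<j$;
\item $y_j^{p^f}\sim y_j^{up^f}$ for some integer $u\not\equiv1\pmod p$.
\end{enumerate}
\end{defn}

Condition (2) holds for $f=e_j$ and $u=0$. Hence $f_j\leq e_j$.

\subsection{Functions on linked pairs}

Let $\Phi$ be the group of functions $\varphi:Y\to\rat_p/\ent_p$ that are constant on the classes of $\sim$ and satisfy $\varphi(y^n)=n\varphi(y)$. A character $\chi\in\Gamma^\vee\{p\}$ defines the element $(x,\gamma)\mapsto\chi(\gamma)$ of $\Phi$. When $E$ is a cyclic factor of $L$, the next proposition amounts to the presentation given in \cite{BL}.

\begin{prop}\label{Phi}
The group $\sha_S(L)\{p\}$ is isomorphic to the cokernel of $\Gamma^\vee\{p\}\to\Phi$.
\end{prop}

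\begin{proof}
The group $H^2(\Gamma,\rat_p/\ent_p)=H^3(\Gamma,\ent)\{p\}$ embeds in $H^3(P,\ent)$ for a cyclic group $P$, so it is zero. By Proposition \ref{families} we get $\sha_S(L)\{p\}=C_S\{p\}$.

By assumption $N\subseteq G_z$ for some $z\in X$. Let $\psi\in\Psi_S\{p\}$. By \eqref{agree} we have $\psi_z=\psi_{gz}$ on $N$ for all $g\in G$, so $\psi_z|_N$ is invariant under conjugation by $G$. As $H^2(\Gamma,\rat_p/\ent_p)=0$, it extends to an element of $G^\vee\{p\}$. After subtracting this element, $\psi_z$ is trivial on $N$. By \eqref{agree}, each $\psi_x$ then factors through $\ol{G_x}$. Call such a family \emph{reduced}. A character of $G$ gives a reduced family exactly when it comes from $\Gamma$. It therefore suffices to show that the formula $\varphi(x,\gamma)=\psi_x(\gamma)$ identifies the reduced elements of $\Psi_S\{p\}$ with $\Phi$.

Let $\psi$ be reduced. The function $\varphi$ determines $\psi$, and it respects (a). If $\chi$ extends $\psi$ to $D\in\cD_S$, then $\chi$ is trivial on $D\cap N\subseteq G_z$. So $\chi$ factors through $\ol D$, and $\varphi$ respects (b).

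Conversely let $\varphi\in\Phi$ and $x\in X$. The function $\varphi(x,\cdot)$ is invariant under conjugation in $\ol{G_x}$. It is a homomorphism on a Sylow $p$-subgroup of $\ol{G_x}$, because that subgroup is cyclic. By the focal subgroup theorem (\cite{Go} Theorem 7.3.4), it is the restriction of a unique character $\psi_x$ of $\ol{G_x}$ of $p$-power order. These characters form an equivariant family. Let $D\in\cD_S$ be a $p$-group. Then $\ol D$ is a cyclic $p$-group, so one of the subgroups $\ol{D\cap G_x}$ contains all the others. Extend $\psi_x$ from this subgroup to $\ol D$. By (b), the resulting character extends $\psi$ to $D$. Hence $\psi\in\Psi_S$ by Proposition \ref{families} (2).
\end{proof}

\begin{lemma}\label{order}
The order of $\Phi$ is $p^{f_0+\dots+f_m}$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the set of elements linked to a power of one of $y_0,\dots,y_j$, so that $Y_{-1}=\emptyset$ and $Y_m=Y$. Define $\Phi_j$ as $\Phi$, with $Y_j$ in place of $Y$. We show that each $\varphi\in\Phi_{j-1}$ has exactly $p^f$ extensions in $\Phi_j$, where $f=f_j$.

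If condition (1) of Definition \ref{degree} holds for $f$, put $c_0=\varphi(y_j^{p^f})$. Otherwise (2) holds, and we put $c_0=0$. An extension is determined by its value $c$ at $y_j$, and necessarily $p^fc=c_0$. This equation has $p^f$ solutions in $\rat_p/\ent_p$. A solution $c$ defines an extension provided that
\begin{itemize}
\item[($\alpha$)] $\varphi(y_j^s)=sc$ whenever $y_j^s\in Y_{j-1}$;
\item[($\beta$)] $sc=s'c$ whenever $y_j^s\sim y_j^{s'}$.
\end{itemize}

Suppose that $y_j^s\in Y_{j-1}$. Raising to a suitable power prime to $p$ and using the minimality of $f$, we see that $p^f\mid s$. If (1) holds, then $\varphi(y_j^s)=(s/p^f)c_0=sc$. Otherwise (2) gives $\varphi(y_j^s)=u\varphi(y_j^s)$, so $\varphi(y_j^s)=0=sc$. This proves ($\alpha$).

Suppose that $y_j^s\sim y_j^{s'}$. Then $\gamma_j^s$ and $\gamma_j^{s'}$ have the same order, so $p^f$ divides both of $s,s'$ or neither. If it divides both, then ($\beta$) follows from ($\alpha$) when (1) holds, and $sc=s'c=0$ otherwise. Taking $s=p^{e_j}$ and $s'=0$, we get in particular $p^{e_j}c=0$.

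If $p^f$ divides neither, write $s'\equiv us\pmod{p^{e_j}}$. By the minimality of $f$ we have $u\equiv1\pmod p$. So the $u$-th power map is an automorphism of $\langle\gamma_j^s\rangle$ of $p$-power order. On the other hand, it is induced by conjugation in $\Gamma$. The centralizer of $\gamma_j^s$ contains a Sylow $p$-subgroup of $\Gamma$, so this automorphism has order prime to $p$. Hence it is trivial. Thus $s\equiv s'\pmod{p^{e_j}}$ and $sc=s'c$.
\end{proof}

\section{The computation of $\sha^2_\omega(k,\hat T_{L/k})$ and $\sha^2(k,\hat T_{L/k})$}

\subsection{One factor with cyclic Sylow subgroups}

\begin{theo}\label{main}
Suppose that some factor of $L$ lies in a finite Galois extension $E/k$ whose group $\Gamma$ has cyclic Sylow $p$-subgroups. Number the factors as in Section \ref{sec:link}. Set $j_0=1$ if $\Gamma$ has a quotient of order $p$, and $j_0=0$ otherwise. Then for every $S$, and in particular for $S=\emptyset$ and $S=\omega$,
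\[
\sha_S(L)\{p\}\simeq\bigoplus_{j=j_0}^m\ent/p^{f_j(S)}\ent .
\]
\end{theo}

\begin{proof}
The group $\Phi^\vee$ is generated by the evaluations $\epsilon_j:\varphi\mapsto\varphi(y_j)$. If condition (2) of Definition \ref{degree} holds for $f_j$, then $p^{f_j}\epsilon_j=0$, and we put $\epsilon_j'=\epsilon_j$. Otherwise $y_j^{p^{f_j}}\sim y_i^n$ for some $i<j$ and some $n$. Then $\gamma_i^n$ has order $p^{e_j-f_j}$, and $e_i\geq e_j$, so $p^{f_j}$ divides $n$. We put $\epsilon_j'=\epsilon_j-(n/p^{f_j})\epsilon_i$.

The $\epsilon'_j$ generate $\Phi^\vee$, and $p^{f_j}\epsilon'_j=0$. By Lemma \ref{order} we conclude that
\[
\Phi\simeq\bigoplus_{j=0}^m\ent/p^{f_j}\ent .
\]
If $\Gamma$ has no quotient of order $p$, then $\Gamma^\vee\{p\}=0$, and Proposition \ref{Phi} finishes the proof.

Suppose that $\Gamma$ has a quotient of order $p$, and let $P$ be a Sylow $p$-subgroup. Since $P$ is abelian, $P\cap[\Gamma,\Gamma]$ is a direct factor of $P$ (\cite{Go} Theorem 7.4.4). It is a proper subgroup and $P$ is cyclic, so it is trivial. Hence $\Gamma^\vee\{p\}$ is generated by a character $\chi$ which is faithful on $P$. The value of $\chi$ at $y_0$ has order $p^{e_0}$, and $p^{e_0}\Phi=0$. So $f_0=e_0$, and $\chi$ generates a direct summand of $\Phi$ of order $p^{f_0}$. Cancelling this summand gives the theorem.
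\end{proof}

\begin{remark}
Over $K_i$ the module $\hat T_{L/k}$ is a permutation module. By \cite{San} Lemma 1.9 and corestriction, $\sha_\omega(L)$ is killed by each degree $[K_i:k]$. So the theorem gives the whole of $\sha_S(L)$ if some factor has prime degree, or if all Sylow subgroups of the Galois group of its Galois closure are cyclic.
\end{remark}

If a factor is cyclic, the linking degrees can be read from local degrees alone. The resulting rule has the form of the ``elder rule'' of persistent homology \cite{EH}.

\begin{coro}\label{cyclicfactor}
Suppose that one factor $E$ of $L$ is cyclic, and let $S$ be a finite set of places. Number the factors as in Section \ref{sec:link}. Let $p^{e_{i,v}}$ be the largest power of $p$ that divides a local degree of $EK_i/K_i$ at a place above $v$. Give the edge $\{i,j\}$ of the complete graph on $\cI$ the weight $\max_{v\notin S}\min\{e_{i,v},e_{j,v}\}$. For $j\geq1$, let $d_j$ be the largest $d$ such that $j$ is joined to a smaller index by a path whose edges all have weight at least $d$. Then
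\[
\sha_S(L)\{p\}\simeq\bigoplus_{j=1}^m\ent/p^{e_j-d_j}\ent .
\]
\end{coro}

\begin{proof}
If $p\nmid[E:k]$, both sides vanish. Otherwise $j_0=1$. As $\Gamma$ is cyclic, linked pairs have the same second component $\gamma$, and condition (2) of Definition \ref{degree} holds only for $f\geq e_j$. By (a), the class of $(x,\gamma)$ depends only on $\gamma$ and on the orbit of $x$. If $D$ is a decomposition group above $v$, the groups $\ol{D\cap G_x}$ with $x\in G/H_i$ are the decomposition groups of $EK_i/K_i$ above $v$. So (b) joins the orbits $G/H_i$ and $G/H_j$, for $\gamma$ of order $p^d$, exactly when the edge $\{i,j\}$ has weight at least $d$. Hence $f_j=e_j-d_j$.
\end{proof}

The hypothesis on $\Gamma$ in Theorem \ref{main} cannot be weakened.

\begin{prop}\label{optimal}
Let $\Gamma$ be a finite group whose Sylow $p$-subgroups are not cyclic. There are a number field $k$ and an \'etale algebra $L=K_0\times\dots\times K_m$, with $K_0/k$ Galois of group $\Gamma$, such that $\sha_\emptyset(L)\{p\}=\sha_\omega(L)\{p\}$ is not a sum of $m+1$ cyclic groups.
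\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$, and choose a surjection $\phi:P\to\F_p^2$. Let $N$ be the $\Gamma$-module of functions $\{1,\dots,m\}\times\Gamma/P\to\F_p^2$, and let $\delta_i$ be the characteristic function of the point $(i,P)$. Set
\[
G=N\rtimes\Gamma,\qquad H_0=N,\qquad H_i=\{(\phi(\sigma)\delta_i,\sigma)\mid\sigma\in P\}\quad(1\leq i\leq m).
\]
Every finite group is the Galois group of an unramified extension of number fields \cite{Fr}. Choose such an extension with group $G$, and let $K_i$ be the fixed field of $H_i$. Then $\sha_\emptyset(L)=\sha_\omega(L)$.

Given characters $\lambda_1,\dots,\lambda_m$ of $\F_p^2$, define a function $\Lambda$ on $G$ by $\Lambda=0$ on $N$ and
\[
\Lambda(n,\gamma)=\sum_{i=1}^m\ \sum_{c\in\Gamma/P,\ \gamma c=c}\lambda_i(n(i,c))\qquad\text{for }\gamma\neq1 .
\]
Conjugation by $N$ does not change the values of $n$ at the points fixed by $\gamma$, and conjugation by $\Gamma$ permutes the terms. So $\Lambda$ is a class function. Its restriction to $H_i$ is the character $\lambda_i\circ\phi$ for $i\geq1$. Hence the $\Lambda|_{G_x}$ form an equivariant family satisfying \eqref{agree}. The subgroups of a cyclic $p$-group form a chain, so this family extends to every cyclic $p$-subgroup. It lies in $\Psi_\omega$ by Proposition \ref{families} (2).

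We obtain a subgroup $(\ent/p\ent)^{2m}$ of $\Psi_\omega$. A character of $G$ which induces one of these families is trivial on $N$. Therefore $\rk C_\omega\{p\}\geq 2m-\rk\Gamma^\vee$, and this exceeds $m+1$ for large $m$.
\end{proof}

\subsection{Abelian factors}

\begin{theo}\label{abelian}
Suppose that all the $K_i$ are abelian over $k$, and let $F=\bigcap_iK_i$. Then
\[
\sha_S(L)\simeq\sha_S(F)\oplus C_S ,
\]
compatibly with the inclusions $\sha_S\subseteq\sha_\omega$. Here $\sha_S(F)$ is the group of alternating $\rat/\ent$-valued forms on $\Gal(F/k)$ that vanish on the image of every $D\in\cD_S$. The group $C_S$ is the quotient, by the diagonal image of $A$, of the group of $(\chi_i)\in\prod_i A/A_i$ which satisfy \eqref{pair} and for which \eqref{cong} is solvable for every non-cyclic $D\in\cD_S$.
\end{theo}

\begin{proof}
The description of $C_S$ is Lemma \ref{CRT}. For a finite abelian group $B$ we have $H^3(B,\ent)=\Hom(\wedge^2B,\rat/\ent)$, functorially in $B$. For the field $F$, the middle term of \eqref{seq} is free over the group ring of every subgroup of $\Gal(F/k)$. So $\partial$ identifies $\sha_S(F)$ with the stated group of forms; this is Tate's theorem.

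Let $\xi\in\sha_S(L)$. By Proposition \ref{families} (3), the form $\partial\xi$ on $G$ is inflated from each $G/H_i$. So its radical contains every $H_i$, and it is inflated from $\Gal(F/k)$. It vanishes on every $D\in\cD_S$. Thus $\partial(\sha_S(L))\subseteq\partial(\sha_S(F))$.

Pulling back functions along $X\to\Gal(F/k)$ gives a map $\sha_S(F)\to\sha_S(L)$ which commutes with $\partial$. Since $\partial$ is injective on $\sha_S(F)$, this map is injective, and its image is a complement to $\ker\partial=C_S$.
\end{proof}

Two compatible congruences always have a common solution. So $C_S=0$ for $m=1$, and we recover the theorem of Pollio \cite{Po}.

\section{The groups that occur}

\subsection{The largest group}

Let $A_0,\dots,A_m$ be subgroups of a finite abelian group $A$. Write $C(A_\bullet)$ for the group of families satisfying \eqref{pair}, modulo the image of $A$. If $\Psi^0$ is the group of these families with $\chi_0=0$, then
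\begin{equation}\label{Psi0}
\Psi^0\subseteq\prod_i(A_0+A_i)/A_i,\qquad C(A_\bullet)=\operatorname{coker}(A_0\to\Psi^0).
\end{equation}
So $C(A_\bullet)$ does not change if the ambient group $A$ is enlarged, or if all the groups are divided by $\bigcap_iA_i$.

\begin{prop}\label{rank}
Let $n,r\geq1$, $Q=p^r$ and $\nu=Q^n+Q^{n-1}$. Suppose that each $A_i$ is killed by $p^n$ and has rank at most $r$. Let $s=\rk\bigcap_iA_i$. Then
\[
\rk C(A_\bullet)+\binom s2\leq r(\nu-2).
\]
\end{prop}

\begin{proof}
We divide by $\bigcap_iA_i$, keeping the original value of $s$. Then $\bigcap_iA_i=0$, and $\kappa_j=Q^n/|A_j|$ is a power of $p$ with $\kappa_j\geq p^s$. We may assume that $A=(\ent/p^n\ent)^d$ with $d\geq2r$. Put $G=A^\vee$ and $H_i=A_i^\perp$.

\smallskip
\noindent\textbf{Step 1: ordering the indices.}
For a nonempty $J\subseteq\cI$ and $j\notin J$, set
\[
U(j,J)=\Big\{\chi\in\bigcap_{i\in J}(A_i+A_j)\ \Big|\ p\chi\in A_j\Big\}.
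\]
The group $U(j,J)/A_j$ is a subquotient of some $A_i$, so its rank is at most $r$. Say that $j$ is \emph{tight} over $J$ if this rank is $r$ and $\kappa_j=1$. In that case $A_j\simeq(\ent/p^n\ent)^r$. So for each $i\in J$ we can write $A_i+A_j=A_j\oplus B$ with $\rk B\leq r$, and comparing ranks gives $U(j,J)=A_j\oplus B[p]$. Hence $(A_i+A_j)[p]=U(j,J)[p]$. This group has rank $2r$, does not depend on $i\in J$, and together with $A_j$ it generates $\{\chi\in A_i+A_j\mid p\chi\in A_j\}$.

Remove from $\cI$, one at a time, an index which is not tight over the remaining ones. We end with a set $J_0$ which is a singleton, or in which every index is tight over the others. In the second case $(A_i+A_j)[p]$ is one and the same group $V$ for all $i\neq j$ in $J_0$. In the first case let $V$ be any subgroup of rank $2r$ of $A[p]$.

Renumber $\cI$ so that $J_0$ comes first, followed by the removed indices in the reverse order of their removal. For $j\geq1$ let $U_j=U(j,\{0,\dots,j-1\})$ and $\rho_j=\rk(U_j/A_j)$. By construction, for every $j\geq1$,
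\begin{equation}\label{three}
U_j=A_j+V,\qquad\text{or}\qquad\rho_j<r,\qquad\text{or}\qquad\kappa_j\geq p .
\end{equation}
If $\chi_0=\dots=\chi_{j-1}=0$, then $\chi_j\in\bigcap_{i<j}(A_i+A_j)/A_j$, a group of rank $\rho_j$. Therefore $\rk\Psi^0\leq\sum_{j\geq1}\rho_j$.

\smallskip
\noindent\textbf{Step 2: counting elements of $G$.}
Set
\[
Z_j=H_j\setminus(V^\perp\cup H_0\cup\dots\cup H_{j-1}),\qquad w_j=\frac{Q^n\,|Z_j|}{(1-Q^{-1})\,|G|}.
\]
The $Z_j$ are disjoint subsets of $G\setminus V^\perp$, which has $(1-Q^{-2})|G|$ elements. So $\sum_{j\geq0}w_j\leq\nu$.

We have $|H_j|=\kappa_j|G|/Q^n$, and $H_j\cap V^\perp$ has index $[A_j+V:A_j]\geq Q$ in $H_j$. Hence $w_0\geq\kappa_0$. For $i<j$, the group $H_i\cap H_j$ lies in $U_j^\perp$, which has index $p^{\rho_j}$ in $H_j$. Now the complement of the union of two subgroups of indices $a$ and $a'$ has density at least $(1-1/a)(1-1/a')$. Thus
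\begin{equation}\label{w}
w_j\geq\kappa_j(1-p^{-\rho_j})\qquad(j\geq1).
\end{equation}

We claim that $w_j\geq\rho_j/r$ for $j\geq1$. In the first case of \eqref{three} we have $Z_j=H_j\setminus V^\perp$, so $w_j\geq1$. If $\rho_j<r$, then $w_j\geq1-2^{-\rho_j}\geq\rho_j/(\rho_j+1)\geq\rho_j/r$. If $\rho_j=r$ and $\kappa_j\geq p$, then $w_j\geq p-1\geq 1$. The claim follows, and it gives $\rk\Psi^0\leq r(\nu-\kappa_0)$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
Suppose that $s\leq1$. If $\kappa_0\geq2$, we are done. If $\kappa_0=1$, then $A_0\simeq(\ent/p^n\ent)^r$ embeds in $\Psi^0$, because $\bigcap_iA_i=0$. As $p^n\Psi^0=0$, its image is a direct summand. So $\rk C(A_\bullet)=\rk\Psi^0-r\leq r(\nu-2)$.

Suppose that $s\geq2$. Then $w_0\geq4$, and \eqref{w} gives $w_j\geq2\rho_j/r$ for $j\geq1$. So $\rk C(A_\bullet)\leq r(\nu-4)/2$. Finally $\binom s2\leq r\nu/2$, since $s\leq r\leq\nu$.
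\end{proof}

\begin{theo}\label{bound}
Let $n,r\geq1$, and let $\cU_{n,r}$ be the group \eqref{U}.
\begin{enumerate}
\item If every $K_i/k$ is Galois with group a quotient of $(\ent/p^n\ent)^r$, then $\sha^2_\omega(k,\hat T_{L/k})$ is isomorphic to a subgroup of $\cU_{n,r}$.
\item Over every global field $k$ there is a product $L$ of Galois extensions with group $(\ent/p^n\ent)^r$ such that
\[
\sha^2(k,\hat T_{L/k})=\sha^2_\omega(k,\hat T_{L/k})\simeq\cU_{n,r}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
(1) For $1\leq t\leq n$ we have
\[
\rk(p^{t-1}\cU_{n,r})=r(Q^{n-t+1}+Q^{n-t}-2).
\]
By Theorem \ref{abelian}, $\sha_\omega(L)\simeq\wedge^2(\bigcap_iA_i)\oplus C(A_\bullet)$, and this group is killed by $p^n$. It suffices to show that $\rk(p^{t-1}\sha_\omega(L))\leq\rk(p^{t-1}\cU_{n,r})$ for $1\leq t\leq n$.

Put $A_i'=p^{t-1}A_i$ and $s=\rk\bigcap_iA_i'$. At most $s$ invariant factors of $\bigcap_iA_i$ are divisible by $p^t$, so $p^{t-1}\wedge^2(\bigcap_iA_i)$ has rank at most $\binom s2$. Multiplication by $p^{t-1}$ on $C(A_\bullet)$ is the composite of the map $C(A_\bullet)\to C(A'_\bullet)$ given by $(\chi_i)\mapsto(p^{t-1}\chi_i)$ and of the natural map $C(A'_\bullet)\to C(A_\bullet)$. So $\rk(p^{t-1}C(A_\bullet))\leq\rk C(A'_\bullet)$. Now apply Proposition \ref{rank} to the $A'_i$, with $n-t+1$ in place of $n$.

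(2) Let $\cO$ be the ring of integers of the unramified extension of degree $r$ of $\rat_p$. Let $A=(\cO/p^n\cO)^2$, and let the $A_i$ be all its free submodules of rank one, numbered so that $A=A_0\oplus A_1$. For $j\geq2$, let $l_j<n$ be the largest $l$ such that $A_j[p^l]=A_i[p^l]$ for some $i<j$, and set
\[
\cI_j=\{i\in\cI\mid A_i[p^{l_j+1}]=A_j[p^{l_j+1}]\}.
\]
If $i\in\cI_j$ and $i'\notin\cI_j$, then $A_i\cap A_{i'}=A_i[p^l]$ with $l\leq l_j$. So $A/(A_i+A_{i'})$ has length $l$ over $\cO$, and $p^{l_j}A\subseteq A_i+A_{i'}$.

Choose $h\in\{0,1\}$ with $A_h\cap A_j=0$. For $\theta\in p^{l_j}A_h$, the family equal to $\theta$ on $\cI_j$ and to $0$ elsewhere satisfies \eqref{pair}. It vanishes at all $i<j$, and its $j$-th coordinate determines $\theta$. Since $A_0\cap A_1=0$, the families with $\chi_0=\chi_1=0$ inject into $C(A_\bullet)$. Hence $C(A_\bullet)$ contains $\bigoplus_{j\geq2}\cO/p^{n-l_j}\cO$.

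There are $Q^{l+1}+Q^l$ distinct modules $A_i[p^{l+1}]$ for $0\leq l<n$. So exactly $Q^{l+1}+Q^l-2$ indices $j\geq2$ have $l_j\leq l$, and the above sum is $\cU_{n,r}$. By Lemma \ref{realize}, $k$ has a Galois extension with group $A^\vee$ and with cyclic decomposition groups. Let $K_i$ be the fixed field of $A_i^\perp$. Then $\sha_\emptyset(L)=\sha_\omega(L)$ contains $\cU_{n,r}$, and (1) gives equality.
\end{proof}

\subsection{The tree of a product of cyclic extensions}

Suppose now that all the $K_i$ are cyclic of $p$-power degree. Then $\sha_S(L)=C_S$ by Theorem \ref{abelian}. By Lemma \ref{CRT}, this group does not change if we delete a factor that contains another one. Nor does it change if we divide by $\bigcap_iA_i$, that is, replace $k$ by $\bigcap_iK_i$ (compare \cite{LOY}). It is zero if $m=0$. So we assume that $m\geq1$, that no $A_i$ contains another, and that $\bigcap_iA_i=0$. Then the groups $A_i[p]$ are not all equal, and we number the factors so that $A_0\cap A_1=0$.

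The aim of this subsection is Proposition \ref{tree}. Its content is essentially Lee's theorem, and the invariants $b_S$ below are a symmetric version of the patching degrees and degrees of freedom of \cite{Lee}. We need this form for the converse, so we include a short proof.

The subgroups of the $A_i$ are the vertices of a tree with root $0$ and leaves $A_i$. The parent of a vertex $x\neq0$ is $px$. We write $|x|=p^{l(x)}$ and $\cI(x)=\{i\mid x\subseteq A_i\}$, and $\deg x$ is the number of neighbours of $x$. Put
\[
A_i(t)=A_i[p^t],\qquad V(t)=\sum_{i\in\cI}A_i(t),\qquad M_x(t)=V(t)+\sum_{i\in\cI(x)}A_i(l(x)+t).
\]

\begin{defn}\label{freedom}
Let $b_S(x)$ be the largest $t\geq0$ such that every vertex $y\subseteq x$ satisfies the following:
\begin{enumerate}
\item $|A_i|\geq p^{l(y)+t}$ for all $i\in\cI(y)$;
\item $M_y(t)$ has rank at most $2$;
\item $M_y(t)$ has cyclic image in $A/D^\perp$ for every $D\in\cD_S$.
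\end{enumerate}
\end{defn}

These conditions then hold for all smaller $t$. Condition (3) is empty for $S=\omega$, and $b_S$ vanishes at the leaves.

\begin{lemma}\label{shape}
Let $1\leq t\leq b_S(x)$, $l=l(x)$ and $i\in\cI(x)$.
\begin{enumerate}
\item If $A_h\cap A_i=0$, then $M_x(t)=A_h(t)\oplus A_i(l+t)$. If $A_j\cap A_i=x$, then $M_x(t)=A_j(l+t)+A_i(l+t)$.
\item We have $\deg x\leq p+1$, and $b_S(x)-b_S(z)\in\{0,1\}$ for every child $z$ of $x$.
\item Let $z$ be a child of $x$ and let $\theta\in V(t)$. The family equal to $\theta$ on $\cI(z)$ and to $0$ elsewhere lies in $\Psi_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $A_i(l+t)$ is cyclic of maximal order in $M_x(t)$, so it is a direct summand. The quotient is cyclic and killed by $p^t$. Hence $|M_x(t)|\leq p^{l+2t}$. The two subgroups in the statement both have order $p^{l+2t}$.

(2) The children of $x$ are cyclic subgroups of order $p^{l+1}$ of $M_x(1)\simeq\ent/p^{l+1}\ent\times\ent/p\ent$. There are $p$ such subgroups if $l>0$, and $p+1$ if $l=0$. The second assertion follows from the definition and from $M_z(t-1)\subseteq M_x(t)$.

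(3) Let $D\in\cD_S$. If $\theta\in A_s+D^\perp$ for all $s\in\cI(z)$, then $\chi=0$ solves \eqref{cong}. Otherwise pick $s\in\cI(z)$ with $\theta\notin A_s+D^\perp$. For $j\notin\cI(z)$, the vertex $y=A_s\cap A_j$ lies in $x$, and
\[
\theta\in M_y(t)=A_s(l(y)+t)+A_j(l(y)+t).
\]
The image of this sum in $A/D^\perp$ is a cyclic $p$-group. So it is the image of one of the two terms, necessarily the second. Thus $\theta\in A_j+D^\perp$, and $\chi=\theta$ solves \eqref{cong}.
\end{proof}

\begin{lemma}\label{key}
Let $(\chi_s)\in\Psi_S$, and let $h,i,j$ be indices with $A_h\cap A_i=A_h\cap A_j=0$. If $\chi_h=\chi_i=0$ and $\chi_j$ has order $p^t$, then $t\leq b_S(A_i\cap A_j)$.
\end{lemma}

\begin{proof}
We may assume that $t\geq1$. By \eqref{pair}, each $\chi_s$ has a representative $c_s\in A_h$. Here $c_i=0$, and $c_j$ generates $B=A_h(t)$, of order $p^t$. Again by \eqref{pair}, $B\subseteq A_i+A_j$. For any $s$, one of $c_s-c_i$ and $c_s-c_j$ has order at least $p^t$. So there is $s'\in\{i,j\}$ with $B\subseteq A_s+A_{s'}$.

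Let $s'\in\{i,j\}$ and $B\subseteq A_s+A_{s'}$. Put $p^e=|A_s\cap A_{s'}|$, and choose $\alpha\in A_s$ congruent to $c_j$ modulo $A_{s'}$. Since $B\cap A_{s'}=0$, the element $\alpha$ has order $p^t$ modulo $A_s\cap A_{s'}$. So it has order $p^{e+t}$. Thus $|A_s|\geq p^{e+t}$ and $A_s(e+t)\subseteq B\oplus A_{s'}$, and consequently
\[
A_s(l+t)\subseteq B\oplus A_{s'}(l+t)\qquad\text{for }0\leq l\leq e .
\]

Let $y\subseteq A_i\cap A_j$. Taking $\{s,s'\}=\{i,j\}$, we find $B+A_i(l(y)+t)=B+A_j(l(y)+t)$. If $s\in\cI(y)$, then $e\geq l(y)$. So $|A_s|\geq p^{l(y)+t}$, and $A_s(l(y)+t)$ lies in this common group. The case $y=0$ shows that $V(t)$ lies in it too. Hence $M_y(t)$ is contained in both $B+A_i$ and $B+A_j$. This gives conditions (1) and (2) of Definition \ref{freedom}.

Let $D\in\cD_S$, and let $\chi$ solve \eqref{cong}. As $\chi_h=0$, we can take $\chi\in A_h$. One of $\chi-c_i$ and $\chi-c_j$ has order at least $p^t$. So $B\subseteq A_{s'}+D^\perp$ for some $s'\in\{i,j\}$. Then $M_y(t)\subseteq A_{s'}+D^\perp$, which gives condition (3).
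\end{proof}

For $j\geq2$, let $x_j$ be the largest of the groups $A_i\cap A_j$ with $i<j$. We can choose $i(j)<j$ and $h(j)\in\{0,1\}$ such that
\begin{equation}\label{hi}
A_{i(j)}\cap A_j=x_j,\qquad A_{h(j)}\cap A_j=A_{h(j)}\cap A_{i(j)}=0 .
\end{equation}
The tree is obtained from the path joining $A_0$ to $A_1$ by attaching, for $j=2,\dots,m$, a new branch at $x_j$. So a vertex $x$ which is not a leaf equals $x_j$ for exactly $\deg x-2$ indices $j$.

\begin{prop}\label{tree}
We have $\sha_\omega(L)=\bigoplus_{j=2}^m\langle\xi_j\rangle$ with $\xi_j$ of order $p^{b_\omega(x_j)}$, in such a way that every $\sha_S(L)$ is the sum of the subgroups of order $p^{b_S(x_j)}$ of the $\langle\xi_j\rangle$.
\end{prop}

\begin{proof}
Each class in $C_\omega$ has a unique representative with $\chi_0=\chi_1=0$, and we work with these representatives. Let $z$ be the child of $x_j$ contained in $A_j$, and let $\theta$ generate $A_{h(j)}(b_\omega(x_j))$. Let $\xi_j$ be the family equal to $\theta$ on $\cI(z)$ and to $0$ elsewhere. It vanishes at all $i<j$, and both $\xi_j$ and its $j$-th coordinate have order $p^{b_\omega(x_j)}$. So the sum of the $\langle\xi_j\rangle$ is direct. By Lemma \ref{shape} (3), the subgroup of order $p^{b_S(x_j)}$ of $\langle\xi_j\rangle$ lies in $C_S$.

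Let $(\chi_s)\in\Psi_S$ vanish at all $s<j$, where $j\geq2$. Then $\chi_j$ lies in the cyclic group $(A_{h(j)}+A_j)/A_j$, and its order divides $p^{b_S(x_j)}$ by Lemma \ref{key}. So we can make $\chi_j$ zero by subtracting an element of the above subgroup of $\langle\xi_j\rangle$. Repeating this for $j=2,\dots,m$ proves the proposition.
\end{proof}

\subsection{The converse}

For $0\leq a\leq b$, let $[a,b]$ denote the inclusion in $\ent/p^b\ent$ of its subgroup of order $p^a$.

\begin{defn}
An \emph{admissible tree} is a finite rooted tree $\Theta$ with two functions $a\leq b$ from its vertices to the nonnegative integers, such that
\begin{enumerate}
\item the root has degree at least $2$, and every vertex has degree at most $p+1$;
\item if $z$ is a child of $x$, then $a(x)-a(z)$ and $b(x)-b(z)$ lie in $\{0,1\}$;
\item $b$ vanishes exactly at the leaves.
\end{enumerate}
Its \emph{inclusion} is $\bigoplus_x[a(x),b(x)]^{\deg x-2}$, where $x$ runs over the vertices which are not leaves. Its \emph{height} is the largest distance from the root to a leaf.
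\end{defn}

\begin{theo}\label{classification}
Let $k$ be a global field and $n\geq1$. As $L$ runs over the products of cyclic extensions of $k$ of degrees dividing $p^n$, the inclusions
\[
\sha^2(k,\hat T_{L/k})\subseteq\sha^2_\omega(k,\hat T_{L/k})
\]
are, up to isomorphism, exactly the inclusions of the admissible trees of height at most $n$.
\end{theo}

\begin{proof}
The zero inclusion comes from a root with two leaves. Suppose that $\sha_\omega(L)\neq0$. Take the tree of $L$ with $a=b_\emptyset$ and $b=b_\omega$, and delete the vertices whose parent has $b=0$. The result is admissible by Lemma \ref{shape} (2), and it has the required inclusion by Proposition \ref{tree}.

Conversely let $(\Theta,a,b)$ be admissible of height at most $n$. The finite cyclic subgroups of $W=(\rat_p/\ent_p)^2$ form a $(p+1)$-regular tree with root $0$, namely the Bruhat-Tits tree of $\mathrm{PGL}_2(\rat_p)$. Embed $\Theta$ in it as a rooted subtree. Let $W_0,\dots,W_m$ be the leaves, with $W_0\cap W_1=0$, and define $x_j$, $i(j)$ and $h(j)$ for these groups as in \eqref{hi}. Write $l_j,a_j,b_j$ for the values of $l,a,b$ at $x_j$. Along a path from the root, $b$ does not increase and $l+b$ does not decrease. In particular $|W_i|\geq p^{l(x)+b(x)}$ if $x\subseteq W_i$. We set $p^{-t}x=\{w\in W\mid p^tw\in x\}$, a group of order $p^{l(x)+2t}$.

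\smallskip
\noindent\textbf{Step 1: the character groups.}
We construct groups $B_j=A_0+\dots+A_j$, with a homomorphism $\pi$ to $W$ which maps each $A_i$ isomorphically onto $W_i$. Start with $B_1=W_0\oplus W_1$. Let $j\geq2$, $i=i(j)$ and $h=h(j)$. Then $\pi$ maps the subgroup $A_h(b_j)\oplus A_i(l_j+b_j)$ of $B_{j-1}$ isomorphically onto $p^{-b_j}x_j$, which contains $W_j[p^{l_j+b_j}]$. This gives an embedding of $W_j[p^{l_j+b_j}]$ in $B_{j-1}$. Let $B_j$ be the sum of $B_{j-1}$ and of a copy $A_j$ of $W_j$, amalgamated along this subgroup. The map $\pi$ extends to $B_j$, and
\begin{equation}\label{glue}
A_j\cap B_{j-1}=A_j(l_j+b_j)\subseteq A_h(b_j)\oplus A_i(l_j+b_j).
\end{equation}
Moreover $A_j(l_j)=A_i(l_j)$, since both groups lift $x_j$ to the right-hand side. By induction, $\pi$ identifies the tree of the $A_i$ with $\Theta$. Put $A=B_m$.

Let $y\subseteq x_j$ and $t\leq b(y)$. Then $l(y)+t\leq l_j+b_j$, and $p^tA_j(l(y)+t)=A_i(l(y))$. So \eqref{glue} gives
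\[
A_j(l(y)+t)\subseteq A_h(t)+A_i(l(y)+t).
\]
For $y=0$, induction on $j$ shows that $V(t)=A_0(t)\oplus A_1(t)$. Now let $y\neq0$ be any vertex, let $t\leq b(y)$, and let $s$ be the least element of $\cI(y)$. Every other $j\in\cI(y)$ satisfies $j\geq2$, $y\subseteq x_j$ and $i(j)\in\cI(y)$. So induction on $j$ gives $M_y(t)=V(t)+A_s(l(y)+t)$. Comparing orders, we conclude that for all vertices $y$,
\begin{equation}\label{iso}
\pi:M_y(t)\xrightarrow{\ \sim\ }p^{-t}y\qquad\text{if } t\leq b(y).
\end{equation}
Hence $b_\omega\geq b$. On the other hand, for $t=b_\omega(x_j)$, Lemma \ref{shape} (1) shows that the group $A_j(l_j+t)$, of order $p^{l_j+t}$, lies in $B_{j-1}$. By \eqref{glue} we get $b_\omega(x_j)=b_j$.

\smallskip
\noindent\textbf{Step 2: the decomposition groups.}
For $j\geq2$ put $\Lambda_j=p^{-a_j}x_j$, and let $D_j\subseteq G=A^\vee$ be the annihilator of $\pi^{-1}(\Lambda_j)$. Its dual embeds in $W/\Lambda_j$, so $\rk D_j\leq2$. Choose $\cK/k$ as in Lemma \ref{realize}, and let $K_i$ be the fixed field of $A_i^\perp$. It is cyclic of degree dividing $p^n$.

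Let $t\leq b(y)$. By \eqref{iso}, the image of $M_y(t)$ in $A/D_j^\perp$ is $(p^{-t}y+\Lambda_j)/\Lambda_j$. It is non-cyclic if and only if $p^{-1}\Lambda_j\subseteq p^{-t}y+\Lambda_j$. Since $\Lambda_j=p(p^{-1}\Lambda_j)$, Nakayama's lemma shows that this is equivalent to $p^{-1}\Lambda_j\subseteq p^{-t}y$, that is, to
\begin{equation}\label{noncyclic}
t>a_j\qquad\text{and}\qquad p^{t-a_j-1}x_j\subseteq y .
\end{equation}
This holds for $y=x_j$ and $t=a_j+1$. So $b_\emptyset(x_j)\leq a_j$ if $a_j<b_j$, and the same inequality is clear if $a_j=b_j$.

If \eqref{noncyclic} holds, then $z=p^{t-a_j-1}x_j$ is contained in $y$ and is at distance at most $t-a_j-1$ from $x_j$. Hence $a(y)\leq a(z)\leq t-1$. So \eqref{noncyclic} never holds for $t\leq a(y)$, and $b_\emptyset\geq a$. Therefore $b_\emptyset(x_j)=a_j$, and Proposition \ref{tree} concludes the proof.
\end{proof}

We order pairs of integers componentwise.

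\begin{coro}\label{antichain}
Let $k$ be a global field. An inclusion of finite abelian $p$-groups occurs as $\sha^2(k,\hat T_{L/k})\subseteq\sha^2_\omega(k,\hat T_{L/k})$, for a product $L$ of cyclic extensions of $p$-power degree, if and only if it is isomorphic to a sum $\bigoplus_{j\in J}[a_j,b_j]$ with all $b_j\geq1$ and with the following property:
\begin{itemize}
\item[$(*)$] for every set $Z$ of mutually incomparable pairs among the $(a_j,b_j)$, there are at least $|Z|-2$ indices $j$ such that $(a_j,b_j)$ is strictly larger than some member of $Z$.
\end{itemize}
\end{coro}

\begin{proof}
Take an admissible tree and a set $Z$ as in $(*)$, with $|Z|\geq3$. For each member of $Z$ choose a vertex where $(a,b)$ takes that value. None of these vertices is an ancestor of another, so they are the end points of the subtree that they span. In this subtree, the degrees of the other vertices exceed $2$ by a total of $|Z|-2$. A vertex of degree at least $3$ in it is an ancestor of two chosen vertices, so its pair is strictly larger than theirs. This proves $(*)$.

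Conversely assume $(*)$. Order $J$ by the pairs $(a_j,b_j)$, putting the indices that have the same pair in some linear order. Add a largest element $o$, labelled $(\beta,\beta)$ with $\beta\geq1$ and $\beta\geq b_j$ for all $j$. Give two slots to each element of $J\cup\{o\}$. We want to place the elements of $J$ in distinct slots, each in a slot of a strictly larger element.

Let $J'\subseteq J$ be nonempty, let $Z$ be the set of its minimal elements, and let $U$ be the set of elements of $J$ strictly larger than some element of $J'$. Then $J'\subseteq U\cup Z$, and $|Z|\leq|U|+2$ by $(*)$. So $|J'|\leq2|U|+2$, which is the number of slots open to $J'$. By Hall's marriage theorem the placement exists.

Fill the unused slots with leaves labelled $(0,0)$. We get a tree whose root $o$ has degree $2$ and in which every $j\in J$ has degree $3$. Subdivide its edges so that along each of them first $a$ and then $b$ decreases one unit at a time. This gives an admissible tree with the required inclusion.
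\end{proof}

\begin{coro}
Let $k$ be a global field, and let $B$ and $B'$ be finite abelian groups. There is a product $L$ of cyclic extensions of $k$ with $\sha_\emptyset(L)\simeq B$ and $\sha_\omega(L)/\sha_\emptyset(L)\simeq B'$.
\end{coro}

\begin{proof}
Suppose first that $B$ and $B'$ are $p$-groups, with invariant factors $p^{a_1}\geq p^{a_2}\geq\cdots$ and $p^{c_1}\geq p^{c_2}\geq\cdots$. The pairs $(a_j,a_j+c_j)$ form a chain, so $(*)$ holds.

In general, choose an algebra for each prime dividing $|B||B'|$. Repeat factors so that all these algebras have the same number of them, and take composites factor by factor. By Lemma \ref{CRT}, the group $C_S\{p\}$ depends only on the maximal $p$-subextensions of the $K_i$.
\end{proof}

\section{Examples}

\begin{example}
Here no factor is Galois. Let $p$ be odd and $1\leq m\leq(p-1)/2$. Suppose that $G=\F_p^2\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and $\tau(u,v)=(-u,v)$. Let $H_i=\langle(1,i+1)\rangle$ for $i<m$, and $H_m=\langle(0,1),\tau\rangle$. Then $K_m$ has degree $p$, and its Galois closure $E$ is dihedral of degree $2p$. So $j_0=0$, $e_0=\dots=e_{m-1}=1$ and $e_m=0$.

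Suppose that no $D\in\cD_S$ contains $\F_p^2$. For $(x,\gamma)\in Y$ with $\gamma\neq1$, the element $\gamma$ has a unique lift to $G_x$, and linking preserves the conjugacy class of this lift. The class of $(u,v)$ is $\{(\pm u,v)\}$. Hence $f_i=1$ for $i<m$, and $\sha_S(L)\simeq(\ent/p\ent)^m$. With a cyclic factor, at most $m-1$ nonzero summands would be possible. If some $D\in\cD_S$ contains $\F_p^2$, then $y_i\sim y_i^{-1}$ for all $i$, and $\sha_S(L)=0$.
\end{example}

\begin{example}
For a product of cyclic extensions of degree dividing $4$, the group $\sha^2_\omega(k,\hat T_{L/k})$ embeds in $\cU_{2,1}=\ent/4\ent\oplus(\ent/2\ent)^3$. Equality holds for the six cyclic quartic subfields of an extension with group $(\ent/4\ent)^2$.
\end{example}

\begin{example}
By the Krull-Schmidt theorem, the summands $[a_j,b_j]$ of an inclusion are uniquely determined. So Corollary \ref{antichain} shows that $[2,2]\oplus[1,3]\oplus[0,4]$ does not occur for any product of cyclic extensions.

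In contrast, every inclusion $B'\subseteq B$ of finite abelian $p$-groups occurs for three abelian factors, over any global field. Take $A=B\times B$, $A_0=B\times0$, $A_1=0\times B$, and let $A_2$ be the diagonal. Normalizing $\chi_0=\chi_1=0$, we get $C_\omega=A/A_2\simeq B$. If $Z$ is a subgroup of $B$ and $D=(Z\times Z)^\perp$, then \eqref{cong} is solvable exactly for the classes in $Z$. Now $B'$ is an intersection of subgroups $Z$ with $B/Z$ cyclic, and the corresponding groups $D$ have rank at most $2$. Lemma \ref{realize} and Theorem \ref{abelian} give the claim.
\end{example}

\begin{example}\label{degrees}
For non-cyclic abelian factors, the Tate-Shafarevich groups are not determined by the degrees of the composites of the $K_i$, even when all decomposition groups are cyclic.

Let $A_0=\F_7^2$, and choose six pairwise independent vectors $\ell_{ij}\in A_0$, for $1\leq i<j\leq4$. Let $A=A_0\oplus\bigoplus_{i<j}\F_7u_{ij}$. For $1\leq i\leq4$, let $A_i$ be spanned by the $u_{ij}$ with $j>i$ and the $u_{ji}+\ell_{ji}$ with $j<i$. The dimension of any sum of the spaces $A_0,\dots,A_4$ is independent of the choice of the $\ell_{ij}$. By \eqref{Psi0},
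\[
C(A_\bullet)=\{(c_1,\dots,c_4)\in A_0^4\mid c_i-c_j\in\F_7\ell_{ij}\text{ for } i<j\}/A_0 .
\]
In the language of rigidity theory, this is a space of parallel redrawings of a complete quadrangle.

Let $P_1,\dots,P_4$ be the points $(0,0)$, $(1,0)$, $(0,1)$, $(2,3)$, and take $\ell_{ij}=P_j-P_i$ for $(i,j)\neq(3,4)$. These five conditions force $c_i=c+\lambda P_i$ with $c\in A_0$ and $\lambda\in\F_7$. Realize $A^\vee$ with cyclic decomposition groups, by Lemma \ref{realize}. Then $\sha^2(k,\hat T_{L/k})$ is $\ent/7\ent$ if $\ell_{34}=(1,1)$, and it is zero if $\ell_{34}=(1,2)$.
\end{example}

\end{document}
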